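\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Constraints on Photonic Searches for Magnetic Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diphoton limits on the mass $M$ of a monopole with $n$ Dirac charges rest on
the dual of the Euler-Heisenberg Lagrangian. The resulting amplitude is known
to violate unitarity at photon energies above about $M/3n$. This leaves open
the possibility that it is correct at low energy and is merely damped at high
energy. We exclude that possibility using unitarity, crossing, and
twice-subtracted dispersion relations, with photon loops retained to all
orders. We show that a four-photon coupling $g_2$ is always generated at a mean
energy below $(290/g_2)^{1/4}$. For the duality value of $g_2$ this is below the
monopole pair threshold for spin 0, 1/2, and 1, and for every $n$. We also show
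that, whenever photons scatter at all, one of the two helicity cross sections
must exceed its Euler-Heisenberg value by more than 30\% at some energy below
$(221/g_2)^{1/4}$. If neither exceeds that value below threshold, the
low-energy cross section is at least a thousand times smaller than the one used
to set the limits.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic monopole is necessarily coupled strongly to light. In rationalized
units Dirac's condition \cite{dirac} reads $eg=2\pi n$, so that
\begin{equation}
\alpha_g=\frac{g^2}{4\pi}\approx\frac{137}{4}\,n^2,\qquad n=1,2,3,\dots.
\end{equation}
One may therefore hope to detect monopoles too heavy to be produced through
their virtual effects on photons \cite{derujula,ginzburg}. The D0 collaboration
\cite{d0} set mass limits in this way. Mitsou and Musumeci \cite{mm} have
recently derived much stronger ones from the CMS-TOTEM diphoton data \cite{cms}:
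\begin{equation}
\frac{M}{n}>\left\{\begin{array}{lll}
0.61\ (\mbox{D0}),&2.86\ (\mbox{CMS-TOTEM})\ \mbox{TeV}&\mbox{for } S=0,\\
0.87,&4.05\ \mbox{TeV}&\mbox{for } S=1/2,\\
1.58,&7.33\ \mbox{TeV}&\mbox{for } S=1,
\end{array}\right.
\label{limits}
\end{equation}
where $S$ is the monopole spin. Both analyses use the one-loop
Euler-Heisenberg Lagrangian with $\alpha$ replaced by $\alpha_g$.

Gamberg, Kalbfleisch, and Milton \cite{gkm} objected to this procedure. By
assuming that a single partial wave dominates, they estimated that the spin-1/2
cross section respects unitarity only for photon energies $\omega$ with
\begin{equation}
M/\omega\gtrsim3n,
\label{oldbound}
\end{equation}
and they proposed that the true interaction is softer. Complete partial-wave
analyses \cite{fichet,almeida} sharpen conditions of this kind. They all
constrain only the energy at which the leading term may be used. One can satisfy
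them by going to lower energy, as in Ref.~\cite{mm}, or by damping the amplitude
with a form factor or a $K$ matrix \cite{kilian}. It has also been argued that a
resummation justifies the one-loop formulas \cite{alexandre}.

Dispersion relations constrain the couplings themselves. Forward sum rules give
positivity \cite{adams,ppv}, and crossing gives bounds on ratios of photon
couplings \cite{hmrv1,hmrv2}. Adding the upper limit on partial waves bounds the
leading coupling of a massless scalar in units of the mass gap
\cite{chvd,deproj,real}. These gap-dependent bounds neglect loops of the
massless particles, which are hard to include because the crossing sum rules
become infrared singular \cite{irside}. One-loop corrections have been worked
out in five and six dimensions \cite{running}. For monopoles, however, photon
loops are not a small correction. The photon bootstrap of H\"aring {\it et al.}\
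\cite{haring} does retain them, but it is a numerical construction of allowed
amplitudes rather than a proof of exclusion.

Here we derive analytic bounds that assume neither weak coupling nor a gap. Let
$g_2$ be the helicity-conserving four-photon coupling and $\sigma$ the
unpolarized total $\gamma\gamma$ cross section. Under the assumptions listed in
Sec.~II we prove the following.
\begin{enumerate}
\item The cross section obeys
\begin{equation}
\left(\int_0^\infty\frac{ds}{s^2}\,\sigma\right)^3\le
145\pi\left(\int_0^\infty\frac{ds}{s^3}\,\sigma\right)^2 .
\label{main}
\end{equation}
As a consequence, the duality value of $g_2$ cannot be generated above the pair
threshold, however soft the scattered photons are.
\item If $g_2>0$, one of the two helicity cross sections exceeds $1.3$ times its
Euler-Heisenberg value at some $s$ with $g_2s^2<221$. Damping alone is therefore
never a consistent cure.
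\item If neither exceeds its Euler-Heisenberg value for $s<\Lambda^2$, then
$g_2\Lambda^4<122$. With $\Lambda=2M$, duality gives at least $834\,n^4$.
\end{enumerate}

Two of our tools are borrowed. The first is the lowest photon crossing sum rule,
which is known at weak coupling \cite{hmrv2} and has been applied to two-photon
widths \cite{helicity}. We show that the half of it that we need holds in the
presence of massless cuts. The second is the combination of a crossing sum rule
with the unitarity limit on partial waves, which is due to
Refs.~\cite{chvd,deproj}. Sinha and Zahed \cite{sz} used a crossing sum rule to
bound the averaged cross section of massive scalars. To our knowledge the three
results above are new.

\section{Duality and the Photon Sum Rules}

We write the low-energy Lagrangian as
\begin{equation}
{\cal L}=-\frac14F^2+\frac{g_2+f_2}{16}(F^2)^2
+\frac{g_2-f_2}{16}(F\tilde F)^2+\dots.
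\label{lag}
\end{equation}
The quartic terms are unchanged by ${\bf E}\to{\bf H}$, ${\bf H}\to-{\bf E}$.
The duality prescription therefore takes over the one-loop coefficients of an
electrically charged particle \cite{eh,ginzburg,mm}:
\begin{equation}
(g_2,f_2)=\frac{\alpha_g^2}{M^4}\left\{\begin{array}{l}
(2/45,\ 1/30),\\ (11/45,\ -1/15),\\ (14/5,\ 1/10),\end{array}\right.
\qquad
\frac{g_2M^4}{n^4}\approx\left\{\begin{array}{ll}
52.1&\mbox{for } S=0,\\ 286.7&\mbox{for } S=1/2,\\ 3285&\mbox{for } S=1.
\end{array}\right.
\label{dual}
\end{equation}
These values refer to a theory of photons and monopoles alone. So will every
statement we make about monopoles.

Let $\Phi_1$, $\Phi_2$, and $\Phi_3$ be the amplitudes for $++\to++$, $++\to--$,
and $+-\to+-$, in the conventions of Ref.~\cite{haring}, and put
$A_j=\mbox{Im}\,\Phi_j$. The Lagrangian (\ref{lag}) gives $\Phi_1=g_2s^2$,
$\Phi_2=f_2(s^2+t^2+u^2)$, and $\Phi_3=g_2u^2$. Squaring and integrating over
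angles, we obtain the Euler-Heisenberg cross sections for the two initial
helicity states,
\begin{equation}
\hat\sigma_{++}=\frac{R^2g_2^2s^3}{32\pi},\qquad
\hat\sigma_{+-}=\frac{g_2^2s^3}{80\pi},\qquad
R^2=1+\frac{14}{5}r^2,\quad r=\frac{|f_2|}{g_2}.
\label{ehcs}
\end{equation}
With $s=4\omega^2$ their average is
\begin{equation}
\hat\sigma=\frac{7}{5\pi}(g_2^2+2f_2^2)\,\omega^6 .
\label{unpol}
\end{equation}
For $S=1/2$ this equals $4.2\times10^4\,n^8\omega^6/M^8$, in agreement with
Ref.~\cite{gkm}.

We take parity to be conserved and make three assumptions about the exact
amplitudes.

(i) {\it Unitarity.} In the physical region, where $\cos\theta=1+2t/s$,
\begin{align}
A_1\pm A_2&=32\pi\sum_{J=0,2,\dots}(2J+1)\,\rho_J^\pm(s)\,P_J(\cos\theta),
\nonumber\\
A_3&=16\pi\sum_{J=2,3,\dots}(2J+1)\,\tau_J(s)\,d^J_{22}(\theta).
\label{pw}
\end{align}
Each of $\rho_J^\pm$ and $\tau_J$ is one half of one minus the real part of a
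diagonal $S$-matrix element. It therefore lies between 0 and 1, whatever
channels are open. We write $\rho_J=(\rho_J^++\rho_J^-)/2$. The total cross
sections are $\sigma_{++}=A_1(s,0)/s$ and $\sigma_{+-}=A_3(s,0)/s$, and $\sigma$
is their average.

(ii) {\it Analyticity and crossing.} For $t=0$, and for each sufficiently small
$t<0$, $\Phi_1(s,t)$ is analytic for $\mbox{Im}\,s>0$ and continuous up to the
real axis. In this half plane $\Phi_1/s^2\to0$ as $|s|\to\infty$. For $s<0$ the
boundary value is $\Phi_3(-s-t,t)^*$. At $t=0$ the same holds for $\Phi_2$, with
$\Phi_2(-s,0)=\Phi_2(s,0)^*$.

(iii) {\it Low-energy behavior.} As $s\to0$ in the closed upper half plane,
uniformly for $-|s|\le t\le0$,
\begin{equation}
\Phi_1(s,t)/s^2=g_2+g_3s+O(|s|^{1+\epsilon}),\qquad \Phi_2(s,0)/s^2\to2f_2,
\label{low}
\end{equation}
with real coefficients and some $\epsilon>0$.

Assumption (ii) is standard for photons \cite{hmrv1,haring}, although it has not
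been derived from field theory for massless particles. In (iii), a term linear
in $t$ is forbidden by the Bose symmetry $t\leftrightarrow u$. Photon loops
first contribute to $\Phi_1/s^2$ at order $s^2\ln s$ \cite{haring}, so (iii)
allows for them whatever the size of $g_2$.

Put $t=-q$ and choose a small $\delta>0$ with $0\le2q\le\delta$. We integrate
$\Phi_1(s,-q)/s^3$ around the upper half plane, passing above the origin on the
semicircle $|s|=\delta$. The straight parts of this contour lie in the physical
regions of the two channels. The imaginary part of Cauchy's theorem gives
\begin{equation}
\int_\delta^\infty\frac{ds}{s^3}\left[A_1(s,-q)+A_3(s+q,-q)\right]
=\pi g_2+O(\delta^{1+\epsilon}).
\label{cauchy}
\end{equation}
The coefficient $g_3$ has dropped out because
$\mbox{Re}\int_0^\pi e^{i\varphi}d\varphi=0$. For $q=0$ the integrand is
nonnegative, so the integral converges absolutely. It then does so for $q>0$ as
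well, since $|A_j(s,-q)|\le A_j(s,0)$ for $j=1,3$.

It is convenient to label all the partial waves by one index $i$. Each has a
density $\varrho_i$, a multiplicity $d_i$, and a weight $w_i$:
\begin{equation}
(\varrho_i,d_i,w_i)=\left\{\begin{array}{ll}
\big(\rho_J,\ 2(2J+1),\ J(J+1)\big),&J=0,2,4,\dots,\\
\big(\tau_J,\ 2J+1,\ J(J+1)-7\big),&J=2,3,4,\dots.\end{array}\right.
\label{labels}
\end{equation}
Setting $q=0$ and letting $\delta\to0$ in Eq.~(\ref{cauchy}), we recover the
familiar forward sum rule
\begin{equation}
g_2=\frac2\pi\int_0^\infty\frac{ds}{s^2}\,\sigma
=16\sum_id_i\int_0^\infty\frac{ds}{s^3}\,\varrho_i .
\label{forward}
\end{equation}
The same contour applied to $\Phi_2$ gives
$\pi f_2=\int_0^\infty ds\,A_2(s,0)/s^3$, so $r\le1$. If $f_2<0$ we interchange
the labels on $\rho_J^\pm$. Then $g_2+|f_2|$ is given by the last member of
Eq.~(\ref{forward}) with $\rho_J$ replaced by $\rho_J^+$.

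By Eq.~(\ref{low}), $A_1(s,0)$ and $A_3(s,0)$ are $O(s^{3+\epsilon})$ at small
$s$. The next moment is therefore also finite:
\begin{equation}
G=\frac2\pi\int_0^\infty\frac{ds}{s^3}\,\sigma
=16\sum_id_i\int_0^\infty\frac{ds}{s^4}\,\varrho_i<\infty .
\label{G}
\end{equation}

To use crossing, we take $\delta=2q$ and subtract Eq.~(\ref{cauchy}) from its
$t=0$ counterpart with the same $\delta$. After a shift of variable in the $A_3$
term, the difference is
\begin{align}
&\int_{2q}^\infty ds\,\frac{A_1(s,0)-A_1(s,-q)}{s^3}
+\int_{3q}^\infty ds\,\frac{A_3(s,0)-A_3(s,-q)}{(s-q)^3}
+\int_{2q}^{3q}ds\,\frac{A_3(s,0)}{s^3}\nonumber\\
&\qquad=\int_{3q}^\infty ds\,A_3(s,0)
\left[\frac1{(s-q)^3}-\frac1{s^3}\right]+O(q^{1+\epsilon}).
\label{diff}
\end{align}
We divide by $q$ and let $q\to0$. On the right, the bracket divided by $q$ is at
most $3(3/2)^4/s^4$. Dominated convergence thus gives the finite limit
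$3\int_0^\infty ds\,A_3(s,0)/s^4$.

On the left we discard the third term, which is nonnegative. In the other two
terms every partial wave contributes a nonnegative amount, because $P_J\le1$ and
$d^J_{22}\le1$. At fixed $s$ and $J$,
\begin{equation}
\frac{1-P_J(\cos\theta)}{q}\to\frac{J(J+1)}{s},\qquad
\frac{1-d^J_{22}(\theta)}{q}\to\frac{J(J+1)-4}{s}.
\end{equation}
By Fatou's lemma, the sum and integral of these limits cannot exceed the limit
of the right side. Moving the right side across changes $J(J+1)-4$ into
$J(J+1)-7$, and we obtain
\begin{equation}
\sum_id_iw_i\int_0^\infty\frac{ds}{s^4}\,\varrho_i\le0 .
\label{null}
\end{equation}
At weak coupling the corresponding equality is the crossing sum rule mentioned
in the Introduction. In deriving Eq.~(\ref{null}) we have not differentiated a
partial-wave series, and we have used absorptive parts only at physical angles.

The wave $\rho_0$ has weight zero. The only negative weight is $w=-1$, which
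belongs to $\tau_2$. If a prime denotes the sum over all the other waves,
Eq.~(\ref{null}) reads
\begin{equation}
{\sum_i}'d_iw_i\int_0^\infty\frac{ds}{s^4}\,\varrho_i\le5N,\qquad
N=\int_0^\infty\frac{ds}{s^4}\,\tau_2 .
\label{null2}
\end{equation}

\section{Inconsistency of the Duality Approximation at Low Energy}

The upper limit on the partial waves enters through one elementary inequality.
If $0\le\varrho\le1$ and $\mu>0$, then
\begin{equation}
\int_0^\infty ds\,\varrho(s)\left(\frac1{s^3}-\frac\mu{s^4}\right)
\le\int_\mu^\infty ds\left(\frac1{s^3}-\frac\mu{s^4}\right)=\frac1{6\mu^2}.
\label{step}
\end{equation}

We shall also need some sums over $J$. With $L=J(J+1)$,
\begin{equation}
Z_{++}=\sum_{J=2,4,\dots}\frac{2(2J+1)}{L^2}
=2\sum_{k=2}^\infty\frac{(-1)^k}{k^2}=2-\frac{\pi^2}{6}=0.35506\dots,
\label{zpp}
\end{equation}
and, for $0<c<J_0^2$,
\begin{equation}
\sum_{J\ge J_0}\frac{2J+1}{(L-c)^2}\le
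\sum_{J\ge J_0}\left[\frac1{J^2-c}-\frac1{(J+1)^2-c}\right]=\frac1{J_0^2-c}.
\label{tail}
\end{equation}
The inequality in (\ref{tail}) holds because
$(J^2-c)[(J+1)^2-c]=(L-c)^2-c$.

Now combine Eqs.~(\ref{forward}), (\ref{G}), and (\ref{null}). For any $\mu>0$,
\begin{equation}
g_2-\mu G\le16\sum_id_i\int_0^\infty ds\,\varrho_i
\left[\frac1{s^3}-\frac{\mu(1+w_i/4)}{s^4}\right]\le\frac{8Y}{3\mu^2},
\qquad Y=\sum_i\frac{d_i}{(1+w_i/4)^2}.
\label{gG}
\end{equation}
We have used Eq.~(\ref{step}), which applies since every $1+w_i/4$ is positive.
Separating $\rho_0$ and $\tau_2$, we have
$Y=2+80/9+16\sum_i'd_i/(w_i+4)^2$.

By Eq.~(\ref{tail}), the $+-$ waves contribute to the primed sum at most
\begin{equation}
\frac7{81}+\frac9{289}+\frac1{22}<0.1631 .
\end{equation}
For the $++$ waves we keep $J=2,4,6$ exactly and bound the rest with
Eq.~(\ref{zpp}):
\begin{equation}
\frac{10}{100}+\frac{18}{576}+\frac{26}{2116}
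+\left(Z_{++}-\frac{10}{36}-\frac{18}{400}-\frac{26}{1764}\right)<0.1611 .
\end{equation}
Hence $Y<16.08$. For $g_2>0$, the choice $\mu=2g_2/3G$ in Eq.~(\ref{gG}) yields
\begin{equation}
g_2^3\le18\,YG^2<290\,G^2 ,
\end{equation}
which proves Eq.~(\ref{main}). (If $g_2=0$, both sides of that equation vanish.)

To interpret this, define a mass $\bar M$ by $\bar M^{-2}=G/g_2$. It is the
average of $1/s$ with the positive weight that appears in the sum rule
(\ref{forward}), so $\bar M$ is the mean energy at which $g_2$ is generated. We
have shown that
\begin{equation}
g_2\bar M^4<290 .
\label{mbar}
\end{equation}
Inserting the duality values (\ref{dual}) gives
\begin{equation}
\bar M<\frac Mn\times\left\{\begin{array}{ll}
1.54&\mbox{for } S=0,\\ 1.01&\mbox{for } S=1/2,\\ 0.55&\mbox{for } S=1.
\end{array}\right.
\label{mbarmono}
\end{equation}
A monopole loop has an absorptive part only for $s\ge4M^2$, which would require
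$\bar M\ge2M$. Thus no cross section supported above the pair threshold can
produce the duality coefficient, however it is modified by radiative
corrections. Unlike Eq.~(\ref{oldbound}), this conclusion does not involve the
energy of the experiment.

One might hope that photon rescattering supplies the missing strength below
threshold. To examine this we need a version of the bound that isolates the two
lowest waves. By Eqs.~(\ref{null2}) and (\ref{step}), for any $\lambda>0$,
\begin{equation}
{\sum_i}'d_i\int_0^\infty\frac{ds}{s^3}\,\varrho_i
\le5\lambda N+\frac{Z_0}{6\lambda^2},\qquad Z_0={\sum_i}'\frac{d_i}{w_i^2}.
\end{equation}
The infimum over $\lambda$, at $\lambda^3=Z_0/15N$, is
$\frac12Z_0^{1/3}(15N)^{2/3}$. Here $Z_0=Z_{++}+Z_{+-}$, where by
Eq.~(\ref{tail})
\begin{equation}
Z_{+-}=\sum_{J\ge3}\frac{2J+1}{(L-7)^2}\le
\frac7{25}+\frac9{169}+\frac{11}{529}+\frac{13}{1225}+\frac1{42}<0.3885 .
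\end{equation}
The same argument applies to $g_2+|f_2|$. Since $\rho_J\ge\rho_J^+/2$,
Eq.~(\ref{null2}) remains true when $\rho_J$ is replaced by $\rho_J^+$ and the
$++$ weights are halved. This replaces $Z_0$ by $Z_1=4Z_{++}+Z_{+-}$.

Numerically $Z_0<0.7436$ and $Z_1<1.809$, so $8Z_0^{1/3}<7.248$ and
$8Z_1^{1/3}<9.748$. Restoring the two lowest waves, we arrive at
\begin{align}
g_2&\le32\int_0^\infty\frac{ds}{s^3}\,\rho_0
+80\int_0^\infty\frac{ds}{s^3}\,\tau_2+7.248\,(15N)^{2/3},\label{two0}\\
g_2+|f_2|&\le32\int_0^\infty\frac{ds}{s^3}\,\rho_0^+
+80\int_0^\infty\frac{ds}{s^3}\,\tau_2+9.748\,(15N)^{2/3}.\label{two1}
\end{align}
In each inequality the last term bounds the contribution of all the other waves
at all energies.

\section{Failure of the Proposed Remedies}

Reference~\cite{gkm} suggested either an extra factor $\omega/M$ at each vertex
or a vanishing amplitude for real photons. Taken literally, both give $g_2=0$.
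The known sum rule (\ref{forward}) then makes $\sigma$ vanish at every energy.
The more interesting possibility is that $g_2>0$ and that the growth of the cross
sections (\ref{ehcs}) is tamed. This is what cutoffs, form factors, and
$K$ matrices are meant to do.

Suppose, then, that for $s<\Lambda^2$ the $J=0$ part of $\sigma_{++}$ is at most
$K\hat\sigma_{++}$, and the $J=2$ part of $\sigma_{+-}$ is at most
$K\hat\sigma_{+-}$. This is certainly so if the total cross sections obey these
bounds. Since the two parts are $32\pi\rho_0/s$ and $80\pi\tau_2/s$, we have
\begin{equation}
\rho_0\le x_0^2s^4,\quad\rho_0^+\le2x_0^2s^4,\quad\tau_2\le x_2^2s^4,\qquad
x_0=\frac{\sqrt KRg_2}{32\pi},\quad x_2=\frac{\sqrt Kg_2}{80\pi}.
\label{hyp}
\end{equation}
Nothing is assumed about the other waves or about $s>\Lambda^2$.

First let $\Lambda=\infty$. If $0\le\varrho\le\min(1,x^2s^4)$, then
\begin{equation}
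\int_0^\infty\frac{ds}{s^3}\,\varrho\le x,\qquad
\int_0^\infty\frac{ds}{s^4}\,\varrho\le\frac43x^{3/2}.
\label{ints}
\end{equation}
Every term in Eqs.~(\ref{two0}) and (\ref{two1}) is now bounded by a multiple of
$g_2$, which cancels. Using $20^{2/3}/80<0.092101$, we are left with two purely
numerical conditions:
\begin{align}
\pi&\le\sqrt K\,(R+1+0.668),\label{k0}\\
\pi(1+r)&\le\sqrt K\,(\sqrt2R+1+0.898).\label{k1}
\end{align}
For $r\le1/4$ we have $R<1.084$, and Eq.~(\ref{k0}) requires $\sqrt K>1.141$.
For $1/4\le r\le1$, consider the function $\pi(1+r)-1.141(\sqrt2R+1.898)$. It is
concave, because $R$ is convex in $r$. It is positive at both ends of the
interval, where $\sqrt2R<1.533$ and $\sqrt2R<2.757$, respectively. So
Eq.~(\ref{k1}) again requires $\sqrt K>1.141$. In all cases,
\begin{equation}
K>1.3 .
\label{over}
\end{equation}

Thus the hypothesis (\ref{hyp}) with $K=1.3$ must fail somewhere. It holds
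automatically once $x_2s^2\ge1$, because $x_0>x_2$ and no density exceeds one.
The failure therefore occurs at
\begin{equation}
g_2s^2<80\pi/\sqrt{1.3}<221 .
\end{equation}
This proves our second result. For the duality values, the excess must appear at
$\sqrt s<1.44$, $0.94$, and $0.51$ times $M/n$ for $S=0$, $1/2$, and $1$. All of
these energies are below threshold.

It follows that no prescription that only lowers the Euler-Heisenberg cross
sections can describe a complete theory. An example is the $K$-matrix
replacement of a real partial wave $a$ by $a/(1-ia)$, whose imaginary part is
$a^2/(1+a^2)\le a^2$. The resulting partial waves are unitary, but no amplitude
satisfying (ii) and (iii) has those $J=0$ and $J=2$ absorptive parts. A damped
elastic amplitude is possible only if inelastic channels supply the excess.

Next let $K=1$ and keep $\Lambda$ finite. We use units with $\Lambda=1$. If
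$x\le1$, $0\le\varrho\le1$, and $\varrho\le x^2s^4$ for $s<1$, then
Eq.~(\ref{ints}) is replaced by
\begin{equation}
\int_0^\infty\frac{ds}{s^3}\,\varrho\le\frac{1+x^2}{2},\qquad
\int_0^\infty\frac{ds}{s^4}\,\varrho\le x^2+\frac13 .
\label{ints2}
\end{equation}
For $x\ge1$, Eq.~(\ref{ints}) still applies.

Suppose that $g_2\Lambda^4\ge122$. The hypothesis survives a decrease of
$\Lambda$, so we may take $g_2\Lambda^4=122$ exactly. Then $x_0>1$,
$x_2^2<0.2357$, and $(15N)^{2/3}<8.5355^{2/3}<4.1766$. The last two terms of
Eq.~(\ref{two0}) add up to less than $49.43+30.28=79.71$. Those of
Eq.~(\ref{two1}) add up to less than $49.43+40.72=90.15$. Hence
\begin{equation}
122\left(1-\frac R\pi\right)<79.71,\qquad
122\left(1+r-\frac{\sqrt2R}{\pi}\right)<90.15 .
\end{equation}
For $r\le1/4$ the left side of the first inequality exceeds $79.9$. For
$1/4\le r\le1$ the left side of the second is concave and exceeds $92.9$ at both
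ends. Either case is a contradiction, and so
\begin{equation}
g_2\Lambda^4<122 .
\label{gap}
\end{equation}
For comparison, dropping the absorptive parts below $\Lambda^2$ altogether, as
is usual at weak coupling, amounts to setting $x_0=x_2=0$ in Eq.~(\ref{ints2}).
It would give $g_2\Lambda^4<77.2$.

We can now bound the cross section as well. Given Eq.~(\ref{gap}), the last two
terms of Eq.~(\ref{two1}) remain below $90.15$. The first term is at most the
larger of $32$ and $\sqrt2Rg_2/\pi$, and $R\le1+r$ for $r\le1$. This gives
$(g_2+|f_2|)\Lambda^4<164$. Together with $|f_2|\le g_2$, the two bounds define a
polygon in the $(g_2,|f_2|)$ plane. On it the convex function $g_2^2+2f_2^2$ is
largest at the vertex $(82,82)$. With $\Lambda=2M$, Eq.~(\ref{unpol}) then gives
\begin{equation}
(g_2^2+2f_2^2)^{1/2}<\frac{143}{(2M)^4},\qquad
\hat\sigma<36\,\frac{\omega^6}{M^8},
\label{newcs}
\end{equation}
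for any spin and charge, provided the two lowest waves show no enhancement below
threshold. The coefficients used in the searches are $4.2\times10^4\,n^8$ for
$S=1/2$, $2.6\times10^3\,n^8$ for $S=0$, and $4.8\times10^6\,n^8$ for $S=1$.
Equation (\ref{newcs}) thus lies below the spin-1/2 value by a factor of more
than $1000\,n^8$, and below the spin-0 value by a factor of more than $70\,n^8$.

Taken at face value, the D0 limit on the coefficient of $\omega^6$ could then
exclude no mass above about $360$ GeV. The CMS-TOTEM region quoted in
Ref.~\cite{mm} is $(g_2^2+2f_2^2)^{1/2}<1.0$ TeV$^{-4}$. It could exclude no mass
above about $1.8$ TeV, in place of the values in Eq.~(\ref{limits}).

A modest enhancement does not rescue the monopole loop either. Let $g_2^>$ be the
part of the sum rule (\ref{forward}) that comes from $s>4M^2$, and suppose only
that $\tau_2\le x_2^2s^4$ for all $s$. The two lowest waves contribute at most
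$(16+40)/(2M)^4$ to $g_2^>$. All the others together contribute at most
$0.668\sqrt Kg_2/\pi$. For any of the values (\ref{dual}), therefore,
\begin{equation}
g_2^>/g_2<0.068+0.213\sqrt K .
\end{equation}
For the states above threshold to account for the duality coefficient, the $J=2$
cross section would have to exceed its Euler-Heisenberg value by a factor of 19
somewhere below threshold.

\section{Conclusions}

The difficulty found in Ref.~\cite{gkm} is not confined to high photon energies,
and it cannot be removed by damping the amplitude. A four-photon coupling as
large as the duality value requires additional strength in the $\gamma\gamma$
cross section well below the monopole pair threshold. Such strength might come
from deeply bound monopolium, or from the lighter fields of which a composite
monopole is built. In either case the theory contains a scale lower than $2M$,
and converting a limit on $g_2$ into a limit on $M$ requires a model of that
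scale.

Our results have definite limits. They rest on assumptions (i)--(iii), and we do
not claim that the constants are attained by actual amplitudes. The general
inequalities hold for the full photon amplitude in any theory satisfying those
assumptions. Their application to monopoles, however, omits electrically charged
particles, just as the calculation leading to Eq.~(\ref{dual}) does. Equations
(\ref{gap}) and (\ref{newcs}) further assume the absence of an enhancement below
threshold, whereas Eqs.~(\ref{main}) and (\ref{over}) do not. Finally, we have not
computed the true monopole contribution to light-by-light scattering, and nothing
here argues against the existence of monopoles.

\end{document}
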